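\documentclass[a4paper,10pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,tikz}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\mf}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}

\title{The homology of $\Aut(F_n)$ in depth two and the vanishing of the Eisenstein classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Eisenstein classes $\E_k\in H_{4k+3}(\Aut(F_{2k+3});\Q)$ of J. Conant, M. Kassabov and K. Vogtmann vanish for all $k\geq 1$. The cases $k=1,2$ were recently settled by M. Grego, T. V\'itek and T. Willwacher.

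The proof uses a depth filtration on the homology of $\Aut(F_n)$, analogous to M. Felder's filtration of Kontsevich's graph complex. We show that in positive degrees the part of depth at most two is spanned by the Morita classes, and that every Eisenstein class lies in this part.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $F_n$ be the free group of rank $n$. By a theorem of S. Galatius \cite{Gal}, the rational homology of $\Aut(F_n)$ vanishes in each positive degree once $n$ is large. In the unstable range, two sequences of explicit classes have received particular attention,
\begin{equation*}
\mu_k\in H_{4k}(\Aut(F_{2k+2});\Q)\qquad\text{and}\qquad \E_k\in H_{4k+3}(\Aut(F_{2k+3});\Q),\qquad k\geq 1.
\end{equation*}
The first goes back to S. Morita \cite{Mor}. The second was constructed by J. Conant, M. Kassabov and K. Vogtmann \cite{CKV}. Together with A. Hatcher, they later described both in terms of graphs with hairs \cite{CHKV}. A Morita class is obtained by gluing the hairs of two one-loop graphs. The \emph{Eisenstein class} $\E_k$ is obtained by gluing a one-loop graph to a two-loop graph, where the latter carries the homology class of $\GL_2(\Z)$ attached to the Eisenstein series of weight $2k+2$.

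Deciding which of the $\mu_k$ and $\E_k$ are non-zero is posed in \cite{CHKV} as one of the main open questions of the subject. The classes $\E_1$ and $\E_2$ are listed there as non-trivial, but M. Grego, T. V\'itek and T. Willwacher have recently shown that both are zero \cite{GVW}. We know of no result for $k\geq 3$. Our first theorem answers the question for the whole Eisenstein sequence.

\begin{theorem*}
For every $k\geq 1$, the Eisenstein class $\E_k\in H_{4k+3}(\Aut(F_{2k+3});\Q)$ is zero.
\end{theorem*}

Our formulation in terms of depth follows M. Felder's work on Kontsevich's graph complex \cite{Fel}. There, a graph of large loop order is measured by the number of loops that remain after its vertex of highest valence is deleted. In depth two, what remains is a two-loop graph with hairs, and such graphs are described by polynomials \cite{CCTW}. A question about all loop orders thereby becomes a single computation in two loops.

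We define a similar notion for $\Aut(F_n)$. A homology class has \emph{depth at most $p$} if it is carried by homotopy equivalences of a graph of rank $n$ which are supported on a connected $p$-loop subgraph with hairs. This defines an ascending filtration $\mf_p$, and its two-loop part can be determined in all ranks at once.

\begin{theorem*}
Let $n\geq 2$ and $d>0$. If $(n,d)=(2k+2,4k)$, then $\mf_2H_d(\Aut(F_n);\Q)$ is spanned by the Morita class $\mu_k$. In all other cases it is zero.
\end{theorem*}

By construction $\E_k$ has depth at most three. We show that one of its three loops can be cut open, so that it has depth at most two. The loop to be cut belongs to the two-loop graph, and the two that remain come from different pieces of the construction. Since $\E_k$ has odd degree, the first theorem then follows from the second.

The homology of one- and two-loop graphs recalled in Section \ref{sec:groups} is due to \cite{CKV,CHKV}. The even-degree part of the second theorem uses the arguments of \cite{CHKV} for the vanishing of Morita classes after stabilization, a result first proved in \cite{CV}. The new steps are Propositions \ref{prop:odd} and \ref{prop:cut}.

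Two related questions are not addressed here. We neither use nor prove that the Morita classes are non-zero. Also, the Eisenstein series in the construction of $\E_k$ may be replaced by a cusp form. Our argument does not apply to the resulting classes, and we do not know whether they vanish.

\section{The groups $\Gamma_{n,S}$}\label{sec:groups}

\subsection{Definitions}
Homology is taken with rational coefficients unless a module is specified. We follow \cite{CHKV}.

\begin{definition}
Let $X$ be a finite connected graph of rank $n$, and let $S$ be a set of univalent vertices of $X$. We call these vertices, and also the edges ending in them, \emph{hairs}. The group $\Gamma(X,S)$ consists of the self-homotopy equivalences of $X$ fixing $S$, up to homotopy relative to $S$.
\end{definition}

Up to an isomorphism which is unique modulo inner automorphisms, this group depends only on $n$ and $S$. We denote it by $\Gamma_{n,S}$. Its homology is then well-defined, and the symmetric group of $S$ acts on it. We have $\Gamma_{n,\emptyset}=\Out(F_n)$ and $\Gamma_{n,\{0\}}=\Aut(F_n)$.

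\begin{proposition}[\cite{CHKV}, Section 1]\label{prop:ext}
\begin{enumerate}
\item For $n\geq 2$ and $R\subset S$, forgetting the hairs in $R$ gives an extension
\begin{equation*}
1\longrightarrow F_n^R\longrightarrow\Gamma_{n,S}\longrightarrow\Gamma_{n,S\setminus R}\longrightarrow 1.
\end{equation*}
The factor indexed by $i\in R$ consists of the maps which wrap the hair $i$ around a closed path and are the identity elsewhere.
\item For $S\neq\emptyset$ we have $\Gamma_{1,S}=A_S\rtimes\Z/2$, where $\Z/2$ acts by $-1$ on
\begin{equation*}
A_S:=\Big(\bigoplus_{i\in S}\Z e_i\Big)\Big/\,\Z\sum_{i\in S}e_i .
\end{equation*}
The element $e_i$ wraps the hair $i$ once around the loop.
\end{enumerate}
\end{proposition}

\begin{definition}
Suppose that a connected graph $X$ is obtained from graphs $X_1,\dots,X_r$ by gluing some of their hairs in pairs, and let $S$ be the set of hairs left over. Gluing homotopy equivalences gives a homomorphism $\prod_i\Gamma(X_i,S_i)\to\Gamma(X,S)$. The induced map
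\begin{equation*}
\bigotimes_i H_*(\Gamma(X_i,S_i))\longrightarrow H_*(\Gamma(X,S))
\end{equation*}
is called an \emph{assembly map}. For $r=1$ and a single pair of hairs $u,v$, we denote it by $\gamma_{uv}$.
\end{definition}

\begin{remark}\label{rmk:symmetry}
The pairs may be glued one after the other, in any order. Moreover, an assembly map is invariant under permutations of the glued hairs which preserve each $S_i$ and take pairs to pairs. Indeed, choose each $X_i$ to be a rose with all hairs attached at its vertex. Such a permutation is then an automorphism of $X$ fixing $S$, and conjugation by an element of $\Gamma(X,S)$ is trivial on homology.
\end{remark}

\begin{remark}\label{rmk:edge}
Let $1\to N\to G\to Q\to 1$ be an extension with $H_i(N)=0$ for $i>r$. The top row of the Lyndon--Hochschild--Serre spectral sequence gives an edge map
\begin{equation*}
j:H_d(Q;H_r(N))\longrightarrow H_{d+r}(G).
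\end{equation*}
It is natural for maps between such extensions with the same $r$. If $Q$ is free abelian of rank $d$, then $j$ is an isomorphism. In that case, for any $Q$-module $U$, the elements of $H_d(Q;U)$ are the classes $[Q]\otimes w$, where $[Q]$ is the fundamental class and $w\in U^Q$.
\end{remark}

\subsection{Homology in ranks one and two}

By Proposition \ref{prop:ext}, the group $H_d(\Gamma_{1,S})$ is $\Lambda^d(A_S\otimes\Q)$ for $d$ even and zero for $d$ odd.

\begin{definition}
For $|S|=2k+1$, let $\alpha_k\in H_{2k}(\Gamma_{1,S})$ be the image of the fundamental class of $A_S$. It is alternating under permutations of $S$.
\end{definition}

For rank two, set $V:=H_1(F_2)$ and $K:=H_*(F_2)=\Q\oplus V$, with $V$ in degree one. Then $H_*(F_2^S)=K^{\otimes S}$. The group $\Out(F_2)=\GL_2(\Z)$ acts diagonally on this space, and permutations of $S$ act with Koszul signs.

\begin{lemma}[\cite{CKV,CHKV}]\label{lem:ranktwo}
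There are isomorphisms
\begin{equation*}
H_d(\Gamma_{2,S})\cong
\begin{cases}
H_0\big(\GL_2(\Z);(K^{\otimes S})_d\big) & \text{for } d \text{ even},\\
H_1\big(\GL_2(\Z);(K^{\otimes S})_{d-1}\big) & \text{for } d \text{ odd}.
\end{cases}
\end{equation*}
They are natural for homomorphisms covering the identity of $\GL_2(\Z)$, and in particular for permutations of $S$.
\end{lemma}

\begin{proof}
Consider the spectral sequence of $1\to F_2^S\to\Gamma_{2,S}\to\GL_2(\Z)\to 1$. It has only two columns, since $\GL_2(\Z)$ is virtually free. The central element $-1$ acts on $(K^{\otimes S})_q$ by $(-1)^q$, so the odd rows vanish.
\end{proof}

\begin{lemma}\label{lem:weight}
Let $x,z$ be a basis of $H_1(F_2;\Z)$. A monomial in $V^{\otimes(p+q)}$ with $p$ factors $x$ and $q$ factors $z$ is zero in the $\GL_2(\Z)$-coinvariants, unless $p$ and $q$ are equal and even.
\end{lemma}

\begin{proof}
An invariant linear form is invariant under the Zariski closure of $\GL_2(\Z)$. This closure contains $\mathrm{diag}(t,t^{-1})$ and $\mathrm{diag}(1,-1)$, which multiply the monomial by $t^{p-q}$ and $(-1)^q$.
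\end{proof}

\begin{lemma}[cf.\ \cite{CHKV}]\label{lem:self}
For $d>0$, the map $\gamma_{uv}:H_d(\Gamma_{1,S})\to H_d(\Gamma_{2,S\setminus\{u,v\}})$ is zero.
\end{lemma}

\begin{proof}
Write $A_S\otimes\Q=A^+\oplus\Q(e_u-e_v)$, where $A^+$ is spanned by the $e_i$ with $i\neq u,v$. The map $\gamma_{uv}$ is invariant under the transposition of $u$ and $v$, so it suffices to evaluate it on $\Lambda^dA^+$. A product of $d$ such $e_i$ is sent to the class of a monomial in $H_d(F_2^{S\setminus\{u,v\}})$ all of whose $d$ factors in $V$ are the class $x$ of the original loop. This class vanishes by Lemma \ref{lem:weight}.
\end{proof}

\begin{remark}\label{rmk:morita}
Let $|S|=2k+1$ with $k\geq 1$. Gluing two one-loop graphs along $S$ gives an assembly map
\begin{equation}\label{eq:morita}
H_{2k}(\Gamma_{1,S})\otimes H_{2k}(\Gamma_{1,S\sqcup\{0\}})\longrightarrow H_{4k}(\Aut(F_{2k+2})).
\end{equation}
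The first factor is the sign representation of the symmetric group of $S$. The second is $\Lambda^{2k}\Q^S$, which contains the sign representation exactly once. By Remark \ref{rmk:symmetry}, the image of \eqref{eq:morita} is therefore spanned by a single class. This is the \emph{Morita class} $\mu_k$. Up to a non-zero scalar, its image in $H_{4k}(\Out(F_{2k+2}))$ is the assembly of $\alpha_k\otimes\alpha_k$, which is S. Morita's original class \cite{CHKV}.
\end{remark}

\section{The depth filtration}

\subsection{Definitions}

Let $Y$ be a connected graph of rank $n$ with one hair $0$. Let $X\subset Y$ be a connected subgraph which meets $\{0\}\cup\overline{Y\setminus X}$ only in a set $S$ of hairs of $X$. Extension by the identity defines a homomorphism $\Gamma(X,S)\to\Aut(F_n)$.

\begin{definition}
The subspace $\mf_pH_d(\Aut(F_n))$ of classes of \emph{depth at most $p$} is spanned by the images of $H_d(\Gamma(X,S))$, for all such $X\subset Y$ with $X$ of rank at most $p$.
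\end{definition}

The situation of \cite{Fel} is the one in which $X$ is the complement of a small neighbourhood of a single vertex, so that all hairs of $X$ are joined at that vertex. For computations it is more convenient to join them in pairs.

\begin{lemma}\label{lem:pairs}
Let $n=p+m$ with $m\geq 0$, and let $S_m:=\{0,u_1,v_1,\dots,u_m,v_m\}$. Then $\mf_pH_d(\Aut(F_n))$ is the image of
\begin{equation*}
\gamma:=\gamma_{u_1v_1}\cdots\gamma_{u_mv_m}:H_d(\Gamma_{p,S_m})\longrightarrow H_d(\Aut(F_n)).
\end{equation*}
\end{lemma}

\begin{proof}
The image of $\gamma$ has depth at most $p$ by definition. Conversely, given $X\subset Y$, add edges to $X$ until it is a connected subgraph of rank $p$ containing all vertices of $Y$. Exactly $m$ edges are left. Cutting them at their midpoints turns $Y$ into a graph of rank $p$ with hairs $S_m$ which contains $X$. Hence $\Gamma(X,S)\to\Aut(F_n)$ factors through $\Gamma_{p,S_m}$.
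\end{proof}

We shall need one relation in the kernel of $\gamma$.

\begin{definition}
Let $u\in S$ and $0\notin S$. The \emph{doubling map} $\delta_u:\Gamma_{2,S}\to\Gamma_{2,S\sqcup\{0\}}$ is defined by gluing a tripod to the hair $u$, naming its two free ends $u$ and $0$, and extending by the identity.
\end{definition}

The map $\delta_u$ covers the identity of $\GL_2(\Z)$. On $F_2^S$ it repeats the coordinate $u$. Thus it acts on the factor $u$ of $K^{\otimes S}$ by $1\mapsto 1\otimes 1$ and $h\mapsto h\otimes 1+1\otimes h$ for $h\in V$.

\begin{lemma}\label{lem:slide}
For distinct $u,v\in S$ we have $\gamma_{uv}\circ(\delta_u)_*=\gamma_{uv}\circ(\delta_v)_*$.
\end{lemma}

\begin{proof}
Both sides are induced by extension by the identity to the same graph, namely the one in which two ends of a tripod are glued to $u$ and $v$ and the third end is named $0$.
\end{proof}

\subsection{Homology of the two-loop part}

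Throughout this section $n=m+2$, and $\gamma$ is the map of Lemma \ref{lem:pairs} for $p=2$.

\begin{proposition}\label{prop:odd}
For $d$ odd, $\mf_2H_d(\Aut(F_n))=0$.
\end{proposition}

\begin{proof}
By Remark \ref{rmk:symmetry}, $\gamma$ is invariant under permuting the pairs $\{u_i,v_i\}$ and under exchanging the two hairs of a pair. By Lemma \ref{lem:ranktwo}, it therefore factors through $H_1(\GL_2(\Z);W_{d-1})$, where
\begin{equation*}
W:=K\otimes\Sym^m(\Sym^2K)
\end{equation*}
and the symmetric powers are graded. The first factor belongs to the hair $0$. We have
\begin{equation*}
\Sym^2K=\Q s\oplus\kappa(V)\oplus\Q c .
\end{equation*}
Here $s=1\cdot 1$ has degree zero, $\kappa(h)=h\cdot 1$ has degree one, and $c$ has degree two and spans $\Lambda^2V=\det$. So the elements of $W$ are polynomials in $s$ and $c$ with coefficients in $K\otimes\Lambda(\kappa(V))$. As $V$ has dimension two, the even part of $W$ is a direct sum of modules of the three forms
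\begin{equation}\label{eq:summands}
1\otimes s^ac^b,\qquad 1\otimes\Lambda^2(\kappa(V))\,s^ac^b,\qquad V\otimes\kappa(V)\,s^ac^b .
\end{equation}
The first two are powers of $\det$. The third is the sum of a power of $\det$ and of $\Sym^2V\otimes\det^b$.

We now remove the symmetric squares. They occur only if $m\geq 1$. Consider the map
\begin{equation*}
\varphi:\big(K^{\otimes(S_m\setminus\{0\})}\big)_{d-1}\longrightarrow W_{d-1}
\end{equation*}
induced by $(\delta_{u_1})_*-(\delta_{v_1})_*$. Let $h,h'\in V$, and let $\rho$ be a tensor on the other $m-1$ pairs. Listing the factors in the order $0,u_1,v_1$, we find
\begin{align*}
(\delta_{u_1})_*(h\otimes h'\otimes\rho)&=1\otimes h\otimes h'\otimes\rho+h\otimes 1\otimes h'\otimes\rho,\\
(\delta_{v_1})_*(h\otimes h'\otimes\rho)&=1\otimes h\otimes h'\otimes\rho-h'\otimes h\otimes 1\otimes\rho .
\end{align*}
The sign comes from moving $h'$ past $h$. If $\rho$ represents $s^ac^b$, then
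\begin{equation*}
\varphi(h\otimes h'\otimes\rho)=\big(h\otimes\kappa(h')+h'\otimes\kappa(h)\big)s^ac^b .
\end{equation*}
Hence the image of $\varphi$ contains all the symmetric squares in \eqref{eq:summands} of degree $d-1$, and its cokernel is a sum of powers of $\det$.

The map $\varphi$ is a map of algebraic representations of $\GL_2$, so its kernel and image are direct summands. Moreover, $H_1(\GL_2(\Z);\det^b)=0$ for all $b$, because $\SL_2(\Z)$ has finite abelianization. Thus $\varphi$ is surjective on $H_1(\GL_2(\Z);-)$. By Lemma \ref{lem:slide}, $\gamma$ vanishes on this image. For $m=0$, the group $H_1(\GL_2(\Z);W_{d-1})$ is itself zero.
\end{proof}

\begin{theorem}\label{thm:depth}
Let $n\geq 2$ and $d>0$. If $(n,d)=(2k+2,4k)$, then $\mf_2H_d(\Aut(F_n))=\Q\mu_k$. Otherwise, $\mf_2H_d(\Aut(F_n))=0$.
\end{theorem}

\begin{proof}
The class $\mu_k$ has depth at most two, as one sees by gluing a single pair of hairs first. By Proposition \ref{prop:odd}, it remains to bound the image of $\gamma$ for even $d$.

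By Lemmas \ref{lem:ranktwo} and \ref{lem:weight}, $H_d(\Gamma_{2,S_m})$ vanishes unless $d=4k$. In that case it is spanned by monomials with $x$ on a set $I$ of hairs, $z$ on a set $J$, and $1$ elsewhere, where $|I|=|J|=2k$. Such a class is assembled from two one-loop graphs joined by one pair of hairs. One has loop $x$, carries the hairs $S_m\setminus J$, and has the class $\bigwedge_{i\in I}e_i$. The other has loop $z$, carries the hairs $J$, and has the class $\pm\alpha_k$.

If some pair $\{u_i,v_i\}$ lies on only one of the two graphs, we glue it first and obtain zero by Lemma \ref{lem:self}. Otherwise, each pair has exactly one hair in $J$. If $0\in J$, this gives $|S_m\setminus J|=m=2k-1$, which contradicts $I\subset S_m\setminus J$. So $0\notin J$ and $m=2k$. Then $n=2k+2$, and the image of the monomial under $\gamma$ lies in the image of \eqref{eq:morita}.
\end{proof}

\section{The Eisenstein classes}

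\subsection{Definitions}

Fix a basis $x,y$ of $H_1(F_2;\Z)$, and let $T\in\GL_2(\Z)$ be given by $Tx=x$ and $Ty=y+x$. Let $S$ have even cardinality $q$. In top degree, the isomorphism of Lemma \ref{lem:ranktwo} is the edge map
\begin{equation*}
j:H_1(\GL_2(\Z);V^{\otimes S})\overset{\cong}{\longrightarrow}H_{q+1}(\Gamma_{2,S}).
\end{equation*}

\begin{definition}
For a $T$-invariant tensor $w\in V^{\otimes S}$, let $\varepsilon(w)\in H_{q+1}(\Gamma_{2,S})$ be the image of $[T]\otimes w\in H_1(\langle T\rangle;V^{\otimes S})$. We call the classes $\varepsilon(w)$ \emph{parabolic}.
\end{definition}

Cuspidal cohomology is the kernel of restriction to $\langle T\rangle$. The parabolic classes are thus exactly those which pair to zero with all cusp forms.

\begin{remark}\label{rmk:eisenstein}
Let $k\geq 1$, $|S'|=2k+1$ and $S=S'\sqcup\{0\}$. Gluing along $S'$ gives an assembly map
\begin{equation}\label{eq:eis}
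H_{2k+3}(\Gamma_{2,S})\otimes H_{2k}(\Gamma_{1,S'})\longrightarrow H_{4k+3}(\Aut(F_{2k+3})).
\end{equation}
Since $\alpha_k$ is alternating, only the part of $H_{2k+3}(\Gamma_{2,S})$ which is alternating in $S'$ contributes. Because of the Koszul signs, this part has coefficients in
\begin{equation*}
V\otimes\Sym^{2k+1}V=\Sym^{2k+2}V\oplus\big(\Sym^{2k}V\otimes\det\big).
\end{equation*}
By the Eichler--Shimura isomorphism, in the form used in \cite{CKV,CHKV}, the complexified first homology groups of the two summands are dual to the space $\mathcal{S}_{2k+4}$ of cusp forms and to the space $\mathcal{M}_{2k+2}$ of all modular forms for $\SL_2(\Z)$, respectively.

Each summand contains one $T$-invariant line. The two lines are spanned by $x^{\otimes S}$ and by
\begin{equation}\label{eq:wk}
w_k:=\sum_{i\in S'}(x\otimes y-y\otimes x)_{0,i}\otimes x^{\otimes(S'\setminus\{i\})},
\end{equation}
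where the subscripts indicate the positions of the two factors. The class $\varepsilon(w_k)$ spans the line in the dual of $\mathcal{M}_{2k+2}$ which vanishes on cusp forms, that is, the line dual to the Eisenstein series. Up to normalization, the \emph{Eisenstein class} $\E_k$ is the image of $\varepsilon(w_k)\otimes\alpha_k$ under \eqref{eq:eis}.
\end{remark}

\subsection{Cutting one of the three loops}

Gluing a two-loop graph to a one-loop graph along a single pair of hairs produces three loops. For the parabolic classes above, the next result shows that two of them suffice.

\begin{proposition}\label{prop:cut}
Let $k\geq 1$ and $l\geq 0$ with $l\neq k+1$. Let $S=R\sqcup\{a,b\}$ with $|R|=2k$, and let $|R'|=2l+1$. Choose $r\in R$ and $r'\in R'$, and set $L:=(R\setminus\{r\})\sqcup(R'\setminus\{r'\})$. For a $T$-invariant tensor $w\in V^{\otimes\{a,b\}}$, let
\begin{equation*}
\xi\in H_{2k+2l+3}(\Gamma_{3,L\sqcup\{a,b\}})
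\end{equation*}
be the class assembled from $\varepsilon(x^{\otimes R}\otimes w)$ and $\alpha_l\in H_{2l}(\Gamma_{1,R'})$ by gluing $r$ to $r'$. Then $\xi$ lies in the image of
\begin{equation*}
\gamma_{uv}:H_{2k+2l+3}(\Gamma_{2,L\sqcup\{a,b,u,v\}})\longrightarrow H_{2k+2l+3}(\Gamma_{3,L\sqcup\{a,b\}}).
\end{equation*}
\end{proposition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\draw (0,0) circle (1cm);
\draw (4,0) circle (1cm);
\node at (0,0) {$x$};
\node at (4,0) {$z$};
\draw (1,0) -- (3,0);
\node at (2,0.3) {$r=r'$};
\draw[dashed] (150:1) .. controls (-2.6,1.2) and (-2.6,-1.2) .. (210:1);
\node at (-2.5,0) {$y$};
\draw (90:1) -- (90:1.5);
\draw (250:1) -- (250:1.5);
\draw (290:1) -- (290:1.5);
\node at (250:1.8) {$a$};
\node at (290:1.8) {$b$};
\begin{scope}[xshift=4cm]
\draw (50:1) -- (50:1.5);
\draw (-50:1) -- (-50:1.5);
\end{scope}
\end{tikzpicture}
\caption{The graph $X_4$ for $k=l=1$, with the hairs $a$ and $b$ attached. The parabolic class lives on the loops $x,y$. Cutting the dashed edge leaves the two-loop graph $X_3$, with loops $x,z$.}\label{fig:cut}
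\end{figure}

\begin{proof}
We use the following graphs (see Figure \ref{fig:cut}).
\begin{itemize}
\item $X_1$ has one loop $x$ and the hairs $R\sqcup\{u,v\}$.
\item $X_2$ is obtained from $X_1$ by gluing $u$ to $v$, which creates a loop $y$.
\item $Z$ has one loop $z$ and the hairs $R'$.
\item $X_3$ and $X_4$ are obtained from $X_1$ and $X_2$, respectively, by attaching $Z$ along $r=r'$.
\end{itemize}
Thus $X_4$ is $X_3$ with $u$ glued to $v$. When the hairs $a$ and $b$ are needed, we attach them to $X_1$, and hence to $X_2$, $X_3$ and $X_4$.

\emph{Step 1: a subgroup carrying the parabolic class.}
The group $A:=A_{R\sqcup\{u,v\}}$ has the basis $e_u$, $e_i$ ($i\in R$). Gluing $u$ to $v$ maps it to $\Gamma(X_2,R)$. There $e_i$ becomes the element $x$ in the factor $i$ of $F_2^R$. For a suitable orientation of $y$, the element $e_u$ maps to $T\in\GL_2(\Z)$.

Let $P$ be the pullback of $\Gamma_{2,S}\to\Gamma_{2,R}$ along $A\to\Gamma_{2,R}$. We obtain a map of extensions
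\begin{equation*}
\begin{array}{ccccc}
\Z^R\times F_2^{\{a,b\}}&\longrightarrow&P&\longrightarrow&\langle T\rangle\\
\downarrow&&\downarrow&&\downarrow\\
F_2^S&\longrightarrow&\Gamma_{2,S}&\longrightarrow&\GL_2(\Z).
\end{array}
\end{equation*}
The top homology of the upper kernel maps isomorphically onto $x^{\otimes R}\otimes V\otimes V$. By Remark \ref{rmk:edge}, $\varepsilon(x^{\otimes R}\otimes w)$ is the image of a class in $H_{2k+3}(P)$.

\emph{Step 2: passing to twisted coefficients.}
Set $B:=A\times A_{R'}$, a free abelian group of rank $t:=2k+2l+1$. Set $G:=\Gamma(X_3,L\sqcup\{u,v\})$. Gluing $r$ to $r'$, and then $u$ to $v$, gives homomorphisms
\begin{equation*}
B\overset{f}{\longrightarrow}G\overset{g}{\longrightarrow}\Gamma(X_4,L).
\end{equation*}
Since $\alpha_l$ comes from $A_{R'}$, Step 1 shows that $\xi$ is the image of a class in $H_{t+2}(P\times A_{R'})$. Forgetting $a$ and $b$ gives a second map of extensions
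\begin{equation*}
\begin{array}{ccccc}
\pi_1(X_2)^{\{a,b\}}&\longrightarrow&P\times A_{R'}&\longrightarrow&B\\
\downarrow&&\downarrow&&\downarrow{\scriptstyle gf}\\
\pi_1(X_4)^{\{a,b\}}&\longrightarrow&\Gamma(X_4,L\sqcup\{a,b\})&\longrightarrow&\Gamma(X_4,L).
\end{array}
\end{equation*}
The edge map of the upper row is an isomorphism in degree $t+2$. Writing $M:=H_1(X_4)$, we conclude that
\begin{equation}\label{eq:xi}
\xi=j\,g_*f_*\big([B]\otimes w'\big)
\end{equation}
for some $B$-invariant tensor $w'\in H_1(X_2)^{\otimes 2}\subset M\otimes M$. The group $B$ acts on $H_1(X_2)$ through $\langle T\rangle$. Hence $w'$ is a linear combination of $x\otimes x$ and $x\otimes y-y\otimes x$.

\emph{Step 3: removing $y$ from the coefficients.}
Let $U:=H_1(X_3)\subset M$ be the span of $x$ and $z$. It is a $G$-submodule. The quotient $M/U$ is the trivial module spanned by $y$, because $M=H_1(X_3,\{u,v\})$ and $G$ fixes $u$ and $v$. With $N:=U\otimes M+M\otimes U$, we get an exact sequence of $G$-modules
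\begin{equation}\label{eq:ses}
0\longrightarrow U\otimes U\longrightarrow N\longrightarrow U\oplus U\longrightarrow 0 .
\end{equation}
The tensor $w'$ lies in $N$, and its image in $U\oplus U$ is a multiple of $(x,-x)$. We claim that
\begin{equation}\label{eq:obstruction}
f_*([B]\otimes x)=0\quad\text{in }H_t(G;U).
\end{equation}

To see this, use the basis of $B$ which omits $e_r$ and $e_{r'}$. It is indexed by the $t$ hairs of $X_3$. Under $f$, its elements wrap $2k+1$ of these hairs around $x$ and the other $2l$ around $z$. So $f$ factors through the kernel $F_2^t$ of $G\to\GL_2(\Z)$. The image of $[B]\otimes x$ in $H_t(F_2^t;U)=U^{\otimes t}\otimes U$ is, up to sign, a monomial with $2k+2$ factors $x$ and $2l$ factors $z$. The map $H_t(F_2^t;U)\to H_t(G;U)$ factors through the $\GL_2(\Z)$-coinvariants. As $l\neq k+1$, Lemma \ref{lem:weight} gives \eqref{eq:obstruction}.

By the long exact sequence of \eqref{eq:ses}, the class $f_*([B]\otimes w')\in H_t(G;N)$ is therefore the image of some $\eta\in H_t(G;U\otimes U)$.

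\emph{Step 4: returning to hairs.}
Gluing $u$ to $v$ gives a third map of extensions
\begin{equation*}
\begin{array}{ccccc}
\pi_1(X_3)^{\{a,b\}}&\longrightarrow&\Gamma(X_3,L\sqcup\{a,b,u,v\})&\longrightarrow&G\\
\downarrow&&\downarrow&&\downarrow{\scriptstyle g}\\
\pi_1(X_4)^{\{a,b\}}&\longrightarrow&\Gamma(X_4,L\sqcup\{a,b\})&\longrightarrow&\Gamma(X_4,L).
\end{array}
\end{equation*}
On the second homology of the kernels it induces the inclusion $U\otimes U\subset M\otimes M$. By \eqref{eq:xi} and the naturality of the edge map,
\begin{equation*}
\xi=j\,g_*(\eta)=\gamma_{uv}(j\eta).
\end{equation*}
Since $X_3$ has rank two, this proves the statement.
\end{proof}

\subsection{Main theorem}

\begin{theorem}\label{thm:main}
Let $k\geq 1$. The assembly map \eqref{eq:eis} vanishes on $\varepsilon\otimes\alpha_k$ for every parabolic class $\varepsilon\in H_{2k+3}(\Gamma_{2,S})$. In particular, $\E_k=0$.
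\end{theorem}

\begin{proof}
By Remark \ref{rmk:eisenstein}, we may symmetrize the $T$-invariant tensor defining $\varepsilon$ over $S'$. It then becomes a linear combination of $x^{\otimes S}$ and $w_k$. By \eqref{eq:wk}, it thus suffices to treat $\varepsilon=\varepsilon(x^{\otimes R}\otimes w)$, where $R=S'\setminus\{i\}$ for some $i\in S'$ and $w\in V^{\otimes\{0,i\}}$ is $T$-invariant.

The set $R$ has $2k\geq 2$ elements, all of which are glued to hairs of the one-loop graph. Glue one of them first. By Proposition \ref{prop:cut} with $l=k$ and $\{a,b\}=\{0,i\}$, the result is $\gamma_{uv}$ applied to a class on a two-loop graph with $4k+3$ hairs. Gluing the remaining $2k$ pairs, we find that the image of $\varepsilon\otimes\alpha_k$ lies in
\begin{equation*}
\mf_2H_{4k+3}(\Aut(F_{2k+3})).
\end{equation*}
This space is zero by Proposition \ref{prop:odd}.
\end{proof}

\begin{corollary}
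The rank of the assembly map \eqref{eq:eis} is at most $\dim\mathcal{S}_{2k+2}+\dim\mathcal{S}_{2k+4}$.
\end{corollary}

\begin{proof}
By Remark \ref{rmk:eisenstein} and Theorem \ref{thm:main}, the complexified map factors through the dual of $\mathcal{S}_{2k+2}\oplus\mathcal{S}_{2k+4}$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{CCTW}
J. Conant, J. Costello, V. Turchin and P. Weed.
Two-loop part of the rational homotopy of spaces of long embeddings.
\emph{J. Knot Theory Ramifications} 23 (2014).

\bibitem{CHKV}
J. Conant, A. Hatcher, M. Kassabov and K. Vogtmann.
Assembling homology classes in automorphism groups of free groups.
\emph{Comment. Math. Helv.} 91 (2016), 751--806. arXiv:1501.02351.

\bibitem{CKV}
J. Conant, M. Kassabov and K. Vogtmann.
Hairy graphs and the unstable homology of $\mathrm{Mod}(g,s)$, $\Out(F_n)$ and $\Aut(F_n)$.
\emph{J. Topol.} 6 (2013), 119--153.

\bibitem{CV}
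J. Conant and K. Vogtmann.
Morita classes in the homology of $\Aut(F_n)$ vanish after one stabilization.
\emph{Groups Geom. Dyn.} 2 (2008), 121--138.

\bibitem{Fel}
M. Felder.
Filtrations on graph complexes and the Grothendieck--Teichm\"uller Lie algebra in depth two.
arXiv preprint, 2017.

\bibitem{Gal}
S. Galatius.
Stable homology of automorphism groups of free groups.
\emph{Ann. of Math.} 173 (2011), 705--768.

\bibitem{GVW}
M. Grego, T. V\'itek and T. Willwacher.
The homology of $\Out(F_8)$ and $\Aut(F_7)$.
arXiv:2609.30872, 2026.

\bibitem{Mor}
S. Morita.
Structure of the mapping class groups of surfaces: a survey and a prospect.
\emph{Geom. Topol. Monogr.} 2 (1999), 349--406.

\end{thebibliography}

\end{document}
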